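\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bll}{\mathbf{l}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\rf}{\mathrm{F}}
\newcommand{\rh}{\mathrm{H}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Kr}{\mathsf{K}^{\mathrm{row}}}
\newcommand{\Kc}{\mathsf{K}^{\mathrm{col}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The puzzle rule for spin Hall--Littlewood functions]
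{An elementary proof of the puzzle rule\\ for spin Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the formula of Gunna, Wheeler and Zinn-Justin for the structure constants of spin Hall--Littlewood functions. It is an induction on the number of variables, carried out on a finite rectangle. The local relation behind the induction is deduced from a telescoping identity for $3\times3$ matrices, and the only result quoted is the $q$-binomial theorem. We allow one factor to be skew, and we restore a power of $q$ missing from the printed formula. The same induction gives the rule for six vertex wave functions.
\end{abstract}
\maketitle

\section{Introduction}

Products of \emph{Hall--Littlewood polynomials} are governed by the \emph{Hall polynomials}~\cite{Mac}, for which lattice formulas were found in~\cite{WZJ,ZJ20}. Borodin's \emph{spin Hall--Littlewood functions} $\rf_\bm$ are rational deformations of these polynomials with a second parameter~$s$~\cite{Bor}. Gunna, Wheeler and Zinn-Justin~\cite{GWZ} showed that the coefficients in
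\begin{equation}
\rf_\bm(x_1,\dots,x_n;s)\,\rf_\bll(x_1,\dots,x_n;s)
=\sum_\bk \mathcal C^\bk_{\bll,\bm}(q,s)\,\rf_\bk(x_1,\dots,x_n;s)
\end{equation}
are weighted counts of tilings of a rectangle, called \emph{higher spin puzzles}. Our purpose is to prove their theorem directly from the definitions.

\subsection{Lattice models and product rules}
The idea of proving a product rule by moving lines through a puzzle is due to Zinn-Justin~\cite{ZJ09}; see~\cite{KZJ} for later developments. In~\cite{GWZ} it is applied to a hexagon, whose two decompositions have six regions in all. That proof relies on three things:
\begin{itemize}
\item the Yang--Baxter equation for the rank two, arbitrary spin weights of Bosnjak and Mangazeev~\cite{BM}, who derive it from the tetrahedron equation;
\item an auxiliary column acting as a reservoir of particles, which is then removed by a degeneration of its weights;
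\item a limit of infinitely many rows, taken under convergence assumptions.
\end{itemize}
We use none of these. We keep only the puzzle, and move a single line across it:
\begin{equation}\label{eq:routes}
\begin{tikzpicture}[scale=0.5,baseline=(current bounding box.center)]
\draw[lightgray] (0,0) grid (3,4); \draw (0,0) rectangle (3,4);
\draw[dashed,->,rounded corners] (-0.5,-0.5)--(-0.5,4.5)--(3.5,4.5);
\node at (-1.3,2) {$\bm$}; \node at (4.3,2) {$\bk'$};
\node at (1.5,5.2) {$\bll$}; \node at (1.5,-1.2) {$\bw$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[scale=0.5,baseline=(current bounding box.center)]
\draw[lightgray] (0,0) grid (3,4); \draw (0,0) rectangle (3,4);
\draw[dashed,->,rounded corners] (-0.5,-0.5)--(3.5,-0.5)--(3.5,4.5);
\node at (-1.3,2) {$\bm$}; \node at (4.3,2) {$\bk'$};
\node at (1.5,5.2) {$\bll$}; \node at (1.5,-1.2) {$\bw$};
\end{tikzpicture}
\end{equation}
On the left the line strips one variable from each factor of the product. On the right it strips one variable from $\rf_\bk$. The theorem follows by induction on $n$. To pass the line through one tile, we cut the tile into four trivalent vertices. At two of them the required identity is a telescoping sum (Lemma~\ref{lem:merge}), and at the other two it is the transpose of the same sum (Lemma~\ref{lem:split}).

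The local ingredients have known origins. Our matrix $K$ is the stochastic $L$-matrix of~\cite{KMMO,BM,BW}, the two lemmas just mentioned are forms of fusion~\cite{KRS}, and the relation they yield is a special case of the Yang--Baxter equation. The two-factor shape of the tile weight comes from~\cite{BM}. Verifying an exchange relation one factor at a time is an idea of Derkachov~\cite{Der}, recently used for rational weights of higher rank in~\cite{CFG}. No result of these papers is assumed below.

\subsection{Layout of the paper}
Section~\ref{sec:prelim} defines the functions and the matrix $K$. Section~\ref{sec:main} states the two product rules of~\cite{GWZ}. Section~\ref{sec:line} reduces both to two properties of a single tile. These are checked for six vertex puzzles in Section~\ref{sec:6v}, and independently for higher spin puzzles in Section~\ref{sec:hs}.

\section{Preliminaries}\label{sec:prelim}

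\subsection{Notation}
The identities to be proved are rational in $q$ and $s$, so we may take $0<q<1$ and $s>0$. We define $t$ and the real number $L$ by
\[
t=s^2=q^{-L}.
\]
Write $(a)_r=\prod_{i=0}^{r-1}(1-aq^i)$ for $r\in\NN\cup\{\infty\}$, where $\NN=\{0,1,\dots\}$, and $(a)_{-1}=1/(1-a/q)$. For real $z$ put $(q)_z=(q)_\infty/(q^{z+1})_\infty$. Then $1/(q)_z$ is always finite, vanishes exactly at the negative integers, and satisfies $(1-q^z)/(q)_z=1/(q)_{z-1}$. As usual $\binom zr_q=(q)_z/((q)_r(q)_{z-r})$ and $\binom z2=z(z-1)/2$. For $r\in\NN$,
\begin{equation}\label{eq:reverse}
\frac{(q)_z}{(q)_{z-r}}=\prod_{i=0}^{r-1}(1-q^{z-i})=(-1)^rq^{rz-\binom r2}(q^{-z})_r .
\end{equation}
The $q$-binomial theorem is the power series identity $\sum_{r\ge0}y^r(a)_r/(q)_r=(ay)_\infty/(y)_\infty$.

Bold letters denote sequences $\bm=(m_1,m_2,\dots)$ in $\NN$ with finitely many non-zero terms, and $|\bm|=\sum_i im_i$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

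\subsection{Higher spin vertex model}
We collect the vertex weights in a matrix with indices $0,1$:
\begin{equation}\label{eq:f}
f(m)=\frac1{x-s}\begin{pmatrix}x-sq^m&1-q^m\\ x(1-tq^m)&1-sxq^m\end{pmatrix}.
\end{equation}
The entry $f(m)_{\sigma\tau}$ is the weight of a vertex with labels $\sigma$ below, $\tau$ above, $m$ on the left and $m+\sigma-\tau$ on the right.

\begin{dfn}
Given $\bm$ and $\bm'$, let $\sigma_i=\sum_{h\ge i}(m_h-m'_h)$. If $\sigma_1=1$ and every $\sigma_i$ is $0$ or $1$, set $\rf_{\bm/\bm'}(x)=\prod_i f(m_i)_{\sigma_{i+1}\sigma_i}$. Otherwise set $\rf_{\bm/\bm'}(x)=0$. In several variables,
\begin{equation}\label{eq:branch}
\rf_{\bm/\bw}(x_1,\dots,x_n)=\sum_{\bm'}\rf_{\bm/\bm'}(x_1)\,\rf_{\bm'/\bw}(x_2,\dots,x_n),
\end{equation}
with $\rf_{\bm/\bw}=[\bm=\bw]$ when $n=0$. The \emph{spin Hall--Littlewood function} is $\rf_\bm=\rf_{\bm/\mathbf 0}$.
\end{dfn}

This is the partition function of~\cite[Definition 2.7]{GWZ}, read column by column. Note that $\sum_i\sigma_i=|\bm|-|\bm'|$.

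\subsection{Six vertex model}
For binary sequences, the \emph{wave function} $\rh_{\bm/\bw}$ is defined in the same way, with $f(m)$ replaced by
\[
\frac1{1-qx}\begin{pmatrix}q^m-qx&1-q^m\\ x(q^m-q)&1-xq^m\end{pmatrix},\qquad m\in\{0,1\}.
\]
These are the weights used in~\cite[Section 4.1]{GWZ}. Comparison with~\eqref{eq:f} gives
\begin{equation}\label{eq:HF}
\rh_{\bm/\bw}(sx_1,\dots,sx_n)=(-s)^{|\bm|-|\bw|}\,\rf_{\bm/\bw}(x_1,\dots,x_n)\qquad\text{when }L=1.
\end{equation}
In this case $f(1)_{10}=0$, so only binary sequences occur in~\eqref{eq:branch}.

\subsection{The crossing matrix}
We use three \emph{colours}: white $=0$, red $=1$ and blue $=2$. Let $e_0,e_1,e_2$ be the unit vectors of $\RR^3$. For $A=(A_0,A_1,A_2)\in\RR^3$, let $\Sigma A$ be the sum of the entries, and let $A_{<j}$, $A_{\le j}$, $A_{>j}$ be the partial sums. For generic $\alpha$ define the $3\times3$ matrix
\begin{equation}\label{eq:K}
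K_\alpha(A)_{ij}=\frac{\alpha^{[i\le j]}q^{A_{\le j}}-\alpha^{[i<j]}q^{A_{<j}}}{\alpha q^{\Sigma A}-1}.
\end{equation}
If $A_j=0$, then column $j$ vanishes off the diagonal. Also $K_\alpha(0)$ is the identity.

\begin{lemma}\label{lem:merge}
For all $A,B\in\RR^3$ we have $K_\alpha(A)\,K_{\alpha q^{\Sigma A}}(B)=K_\alpha(A+B)$.
\end{lemma}
\begin{proof}
Put $\gamma=\alpha q^{\Sigma A}$. Sums along a row of~\eqref{eq:K} telescope, and a full row sums to $1$. Hence, for $-1\le k\le 2$,
\[
\sum_jK_\alpha(A)_{ij}\,\gamma^{[j\le k]}=1+(\gamma-1)\sum_{j\le k}K_\alpha(A)_{ij}=\alpha^{[i\le k]}q^{A_{\le k}}.
\]
Multiply by $q^{B_{\le k}}$, subtract the resulting equation for $k-1$, and divide by $\gamma q^{\Sigma B}-1$.
\end{proof}

\section{Main theorems}\label{sec:main}

Fix sequences $\bm,\bll,\bw$ with $\sum m_i=\sum(l_j-w_j)=n$, and $N\ge1$ such that $l_j=w_j=0$ for $j>N$. Sums over $\bk$ run over all sequences with $\sum k_i=n$.

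A \emph{puzzle} is a rectangle of square tiles whose labels agree on shared edges. Its weight is the product of the tile weights. It has $N$ columns, numbered from the right, and $P$ rows, numbered from the top. Here $P$ is any integer such that $m_i=k_i=0$ for $i>P$. Lemma~\ref{lem:empty} will show that the choice of $P$ is immaterial and that only finitely many $\bk$ contribute. One can therefore fix $P$ in advance, as in~\cite{GWZ}, after padding $\bm$ with $N$ zeros.

\subsection{Six vertex puzzles}
Here all sequences are binary and each edge has one colour. The left and bottom edges of a tile have different colours, and the same two colours appear on its top and right edges. The tile is \emph{straight} if its left and right edges agree, and \emph{bent} otherwise. Tiles containing white have weight $1$. The other four weights are
\[
\begin{array}{c|cc}
&\text{straight}&\text{bent}\\\hline
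\text{left edge blue, bottom edge red}&1&-1\\
\text{left edge red, bottom edge blue}&q&-q
\end{array}
\]
The boundary carries $\bm$ on the left ($1=$ red, $0=$ blue), $\bk$ on the right ($1=$ white, $0=$ blue), and $\bll$ and $\bw$ on the top and bottom respectively ($1=$ red, $0=$ white). Let $C^{\bk,\bw}_{\bll,\bm}$ be the total weight of these puzzles.

\begin{thm}[{\cite[Theorem 3.3]{GWZ}}]\label{thm:6v}
In $n$ variables,
\[
\rh_\bm\,\rh_{\bll/\bw}=\sum_\bk C^{\bk,\bw}_{\bll,\bm}\,\rh_\bk .
\]
Each $C^{\bk,\bw}_{\bll,\bm}$ is a polynomial in $q$ whose non-zero coefficients all have the same sign.
\end{thm}

\subsection{Higher spin puzzles}
Now the bottom, left, top and right edges of a tile carry pairs $a,b,c,d\in\NN^2$, subject to
\begin{equation}\label{eq:cons}
a_1+b_1=c_1+d_1,\qquad a_2+d_2=b_2+c_2,
\end{equation}
and to $b_0:=b_2-b_1\ge0$ and $d_0:=d_2-d_1\ge0$. Write $\bar p=p_1+p_2$ for a pair $p$. The weight of the tile is
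\begin{equation}\label{eq:W}
W(a,b,c,d)=\sum_{p,u\in\NN^2,\ p+u=c}\phi_b(p)\,\psi_d(u),
\end{equation}
where
\begin{align*}
\phi_b(p)&=(-1)^{p_1}q^{\binom{b_0+p_1}2}\binom{b_1}{p_1}_q\,
\frac{q^{\bar p}\,(t/q)_{\bar p}}{(t)_{b_0+\bar p}}\,\frac{(tq^{b_2})_{p_2}}{(q)_{p_2}},\\
\psi_d(u)&=q^{-d_0u_2}\binom{u_1+d_1}{u_1}_q\,
\frac{\prod_{i=1}^{u_2}(tq^{d_2}-q^i)}{(q)_{u_2}}\,\frac{(q)_{\bar u}}{(q)_{\bar u-d_0}}.
\end{align*}
This is the tile weight of~\cite{GWZ}, with its factors sorted into two groups. The boundary labels are $(m_i,m_i)$ on the left, $(0,k_i)$ on the right, $(l_j,0)$ on the top and $(w_j,0)$ on the bottom. Let $Z^{\bk,\bw}_{\bll,\bm}$ be the total weight of these puzzles. Put
\[
\eta(r)=\frac{(t)_r}{(q)_r},\qquad g(r)=\frac{q^{\binom r2}}{(q)_r},\qquad
\eta(\bll)=\prod_j\eta(l_j),\qquad g(\bk)=\prod_ig(k_i).
\]

\begin{thm}[{\cite[Theorem 3.7]{GWZ}} for $\bw=\mathbf 0$]\label{thm:hs}
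In $n$ variables,
\[
\rf_\bm\,\rf_{\bll/\bw}=\sum_\bk(-1)^{|\bm|-|\bk|}\,s^{|\bll|-|\bw|+|\bm|-|\bk|}\,
\frac{\eta(\bw)\,g(\bk)}{\eta(\bll)}\;Z^{\bk,\bw}_{\bll,\bm}\;\rf_\bk .
\]
\end{thm}

\begin{ex}\label{ex:two}
Let $\bm=\bll=(2)$ and $\bw=\mathbf 0$. There is one puzzle for each of $\bk=(2,0),(1,1),(0,2)$, with weights $(q)_2$, $-(q)_2$ and $q^{-1}(q)_2$ respectively. Thus
\[
\rf_{(2)}^2=\frac{(q)_2}{(s^2)_2}\Bigl(qs^2\,\rf_{(2,0)}+(1+q)s\,\rf_{(1,1)}+\rf_{(0,2)}\Bigr).
\]
\end{ex}

\begin{remark}
The formula printed in~\cite{GWZ} has $1/(q)_{k_i}$ in place of $g(k_i)$. The factor $q^{\binom{k_i}2}$ is necessary. At $s=0$ the definition gives $\rf_{(2)}=(q)_2/(x_1x_2)$ and $\rf_{(0,2)}=(q)_2/(x_1x_2)^2$, so the last coefficient in Example~\ref{ex:two} must be $(q)_2$ rather than $q^{-1}(q)_2$. The omission appears to be a misprint, since the weight displayed for the first puzzle of~\cite[Example 3.8]{GWZ} includes the factor.
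\end{remark}

\section{Moving a line across a puzzle}\label{sec:line}

\subsection{Lattice model}
We encode the pairs $a,c$ as \emph{column labels} $A,C$, and the pairs $b,d$ as \emph{row labels} $B,D$, by the rules
\[
A=(L-a_1-a_2,\ a_1,\ a_2),\qquad B=(b_0,\ b_1,\ L-b_2).
\]
Every label has sum $L$, and~\eqref{eq:cons} becomes $A+B=C+D$. For higher spin puzzles we take $L\notin\ZZ$. For six vertex puzzles we take $L=1$ and allow only the labels $e_0,e_1,e_2$, which we identify with the colours. In both cases the left, right, top and bottom boundary labels are
\[
(0,m_i,L-m_i),\qquad(k_i,0,L-k_i),\qquad(L-l_j,l_j,0),\qquad(L-w_j,w_j,0).
\]
By conservation, $d_0-b_0$ sums to $l_j-w_j$ over column $j$, and $c_2-a_2$ sums to $k_i-m_i$ over row $i$. Since $b_0=0$ on the left boundary and $a_2=0$ on the bottom one, the sums over all tiles are
\begin{equation}\label{eq:counts}
\sum d_0=|\bll|-|\bw|,\qquad\sum b_0=|\bll|-|\bw|-n,\qquad\sum c_2=|\bk|-|\bm|.
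\end{equation}

The extra line in~\eqref{eq:routes} carries a colour. When it crosses a row or a column, its colour may change from $i$ to $j$. The label of that row or column, read rightwards or upwards, then changes by $e_i-e_j$. Define matrices indexed by pairs (label, colour), with entries
\[
\Kr_{(B,i),\,(B+e_i-e_j,\,j)}=K_{sx}(B)_{ij},\qquad
\Kc_{(A,i),\,(A+e_i-e_j,\,j)}=K_{qsx}(A)_{ij},
\]
and zeros elsewhere. A triple $A+e_i-e_j$ fails to be a label only when $j\ne i$ and $A_j=0$, and then $K_\alpha(A)_{ij}=0$. The same holds for row labels.

Let $\sW(A,B,C,D)$ be any tile weight supported on $A+B=C+D$. We view it as a matrix with row index $(A,B)$ and column index $(C,D)$. All three matrices act on triples (column label, row label, colour), each leaving one component unchanged. Consider two properties:
\begin{itemize}
\item[(W1)] $\Kc\,\Kr\,\sW=\sW\,\Kr\,\Kc$.
\item[(W2)] A tile with $b=(0,0)$ has weight $0$ if $a_2>0$, and weight $1$ if $a_2=0$ and $d=(0,0)$.
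\end{itemize}

\begin{prop}\label{prop:main}
Suppose that $\sW$ satisfies \textup{(W1)} and \textup{(W2)}, and let $\cz^{\bk,\bw}_{\bll,\bm}$ be the total $\sW$-weight of the puzzles. Then, in $n$ variables,
\begin{equation}\label{eq:general}
\rf_\bm\,\rf_{\bll/\bw}=\sum_\bk\Gamma^\bk_{\bll,\bm}\,\rf_\bk,\qquad
\Gamma^\bk_{\bll,\bm}:=(-s)^{|\bk|-|\bm|+|\bll|-|\bw|}\,\frac{\eta(\bw)}{\eta(\bll)}\,\cz^{\bk,\bw}_{\bll,\bm}.
\end{equation}
\end{prop}

The proof occupies the rest of this section.

\subsection{Empty rows}
Choose $M$ such that $m_i=0$ for $i>M$.

\begin{lemma}\label{lem:empty}
\textup{(i)} If $m_P=k_P=0$, the last row of a puzzle has a unique filling. It has weight $1$, and its top labels equal its bottom labels.

\textup{(ii)} Take a tiling of non-zero weight with left boundary $\bm$ and any labels on the other three sides. Then $a_2=0$ in all rows $i\ge M+N$, and $d=(0,0)$ in all rows $i>M+N$.
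\end{lemma}
\begin{proof}
(i) If $a_2=d_2=0$, then~\eqref{eq:cons} forces $b=d=(0,0)$ and $c=a$. Apply this from right to left and use (W2).

(ii) Suppose that in the $r$th column from the left, $b=(0,0)$ in all rows $i\ge M+r$. This holds for $r=1$. By (W2) these tiles have $a_2=0$. Those in rows $i>M+r$ therefore also have $c_2=0$, and so $d=(0,0)$ by~\eqref{eq:cons}. This is the hypothesis for $r+1$.
\end{proof}

So $\cz^{\bk,\bw}_{\bll,\bm}$ does not depend on $P$, and it vanishes unless $k_i=0$ for $i>M+N$. From now on $P=M+N$.

\subsection{The two routes}
The matrix $\Kc$ preserves $X=A+e_i$, and $K_{qsx}(X-e_i)_{ij}=K_{sx}(X)_{ij}$ by~\eqref{eq:K}. So $\Kc$ is block diagonal, and its blocks are the matrices $K_{sx}(X)$ restricted to the colours $j$ with $X_j\ne0$. The discarded columns vanish off the diagonal. By Lemma~\ref{lem:merge}, the inverse of a block is therefore the restriction of $K_{qx/s}(-X)$. Put
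\[
\mathsf Q=\frac{sx-1}{s(x-s)}\,(\Kc)^{-1}.
\]
The scalar is chosen so that a blue line crosses a label $(L-w,w,0)$ and stays blue with $\mathsf Q$-weight~$1$. Property (W1) now reads
\begin{equation}\label{eq:flip}
\Kr\,\sW\,\mathsf Q=\mathsf Q\,\sW\,\Kr .
\end{equation}

Weight row crossings by $\Kr$ and column crossings by $\mathsf Q$. Then~\eqref{eq:flip} says that a line passing to the left of a tile and then above it may be moved so as to pass below it and then to its right. Doing this once for each tile proves~\eqref{eq:routes}. In that equation the outer labels are fixed, with $\sum k'_i=n-1$, and the finitely many choices of inner labels are summed over. We require the line to \emph{start blue and end white}.

Two evaluations of~\eqref{eq:K} are needed. First, consider $\Kr$ with left label $(0,m,L-m)$ on the colours (blue, red), or with left label $(m,0,L-m)$ on the colours (blue, white). In both cases it is
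\begin{equation}\label{eq:rowblock}
\frac1{x-s}\begin{pmatrix}x-sq^m&-s(1-q^m)\\ x(1-tq^m)&-s(1-sxq^m)\end{pmatrix}
=\Bigl((-s)^\tau f(m)_{\sigma\tau}\Bigr)_{\sigma,\tau}.
\end{equation}
Second, $\mathsf Q$ with upper label $(L-l,l,0)$ on the colours (red, white) is
\begin{equation}\label{eq:colblock}
\frac1{x-s}\begin{pmatrix}x-sq^l&-s^{-1}(1-tq^{l-1})\\ x(1-q^{l+1})&-s^{-1}(1-sxq^l)\end{pmatrix}.
\end{equation}
Here the lower label has red entry $l'=l+\sigma-\tau$. Whenever that label is allowed, the $(\sigma,\tau)$ entry of~\eqref{eq:colblock} equals $(-s)^{-\tau}f(l)_{\sigma\tau}\,\eta(l)/\eta(l')$.

\subsection{The left and top sides}
The outer labels on the left contain no white, so the line cannot become white there. The outer labels on the top contain no blue, so a line that is blue at some point of the top side stays blue. Our line ends white. It is therefore blue or red on the left side, red at the corner, and red or white on the top side. The inner labels form the boundary of a puzzle, for some sequences $\bm'$ and $\bll'$. By~\eqref{eq:rowblock} and~\eqref{eq:colblock}, the left side of~\eqref{eq:routes} equals
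\begin{equation}\label{eq:NW}
\sum_{\bm',\bll'}(-s)^{|\bm|-|\bm'|}\,\rf_{\bm/\bm'}(x)\cdot
(-s)^{|\bll'|-|\bll|}\,\frac{\eta(\bll)}{\eta(\bll')}\,\rf_{\bll/\bll'}(x)\cdot\cz^{\bk',\bw}_{\bll',\bm'}.
\end{equation}

\subsection{The bottom and right sides}
By Lemma~\ref{lem:empty}(ii), the inner labels on the bottom contain no blue. So the line stays blue along the bottom, changes no label, and has weight $1$ there. The outer labels on the right contain no red, so a line that became red would stay red. Our line is therefore blue or white on the right side. By~\eqref{eq:rowblock}, the right side of~\eqref{eq:routes} equals
\begin{equation}\label{eq:SE}
\sum_\bk\cz^{\bk,\bw}_{\bll,\bm}\,(-s)^{|\bk|-|\bk'|}\,\rf_{\bk/\bk'}(x).
\end{equation}

\subsection{Final equation}
Multiply~\eqref{eq:NW} and~\eqref{eq:SE} by $(-s)^{|\bk'|-|\bm|+|\bll|-|\bw|}\eta(\bw)/\eta(\bll)$. Their equality becomes
\[
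\sum_{\bm',\bll'}\rf_{\bm/\bm'}(x)\,\rf_{\bll/\bll'}(x)\,\Gamma^{\bk'}_{\bll',\bm'}
=\sum_\bk\Gamma^\bk_{\bll,\bm}\,\rf_{\bk/\bk'}(x).
\]
Set $x=x_1$, multiply by $\rf_{\bk'}(x_2,\dots,x_n)$ and sum over $\bk'$. By~\eqref{eq:branch}, this derives~\eqref{eq:general} in $n$ variables from~\eqref{eq:general} in $n-1$ variables. For $n=0$ both sides of~\eqref{eq:general} equal $[\bll=\bw]$, by Lemma~\ref{lem:empty}(i). Proposition~\ref{prop:main} follows.\qed

\section{Six vertex puzzles}\label{sec:6v}

\subsection{The tile}
Let $L=1$. Define a linear operator $T$ on two-letter words in the colours by
\[
ij\mapsto q\cdot ji\quad(i\le j),\qquad ij\mapsto ji+(q-1)\cdot ij\quad(i>j).
\]
On three-letter words, let $T_1$ and $T_2$ act on the first two and the last two letters. Up to a rescaling of the basis, this is the standard action of the Hecke algebra on tensor space~\cite{Jim}:
\[
T_r^2=(q-1)T_r+q,\qquad T_1T_2T_1=T_2T_1T_2 .
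\]
We regard a tile as rewriting the word (left, bottom) into the word (top, right), and take $\sW=T-q$. Property (W2) is immediate. Inspection of the tiles shows that the weights in Theorem~\ref{thm:6v} are $(-q)^{-b_0}(-1)^{d_0}\,\sW$.

A crossing rewrites (label, colour) into (new colour, new label). By~\eqref{eq:K}, the crossing with parameter $\alpha$ is the operator $((\alpha-1)T+q-1)/(q\alpha-1)$. With $\lambda=\frac{q-1}{qsx-1}$ and $\mu=\frac{q-1}{sx-1}$, property (W1) thus reads
\[
(T_2+\lambda)(T_1+\mu)(T_2-q)=(T_1-q)(T_2+\mu)(T_1+\lambda).
\]
The two sides differ by $(\mu(\lambda-1)+q\lambda)(T_2-T_1)$, which is zero.

\subsection{Proof of Theorem~\ref{thm:6v}}
Here $\eta(\bw)/\eta(\bll)=(-q)^n$. By Proposition~\ref{prop:main} and~\eqref{eq:HF}, the product $\rh_\bm\rh_{\bll/\bw}$ expands in the $\rh_\bk$ with coefficients $(-q)^nq^{|\bw|-|\bll|}\cz^{\bk,\bw}_{\bll,\bm}$. By~\eqref{eq:counts} these equal $C^{\bk,\bw}_{\bll,\bm}$.

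A puzzle rewrites the word on its left and bottom sides into the word on its top and right sides, in $NP$ steps. A straight tile changes the number of inversions by one and has $\sW$-weight $1$ or $q$. A bent tile leaves the word unchanged and has $\sW$-weight $-1$ or $-q$. The boundary therefore determines the parity of the number of bent tiles, so all puzzles have the same sign.\qed

\section{Higher spin puzzles}\label{sec:hs}

In this section $L\notin\ZZ$.

\subsection{Splitting a label}
For triples $X,Y$ define
\[
X!=(q)_{X_0}(q)_{X_1}(q)_{X_2},\qquad \pair XY=\sum_{i<j}X_iY_j,\qquad
S(X,Y)=q^{\pair XY}\frac{(X+Y)!}{X!\,Y!}.
\]
We call $X$ \emph{regular} if $X!$ is finite, that is, if no entry is a negative integer. Lemma~\ref{lem:merge} moves the line past a vertex of weight $1$ at which two labels are added. The next lemma moves it past a vertex of weight $S$ at which one label is split in two.

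\begin{lemma}\label{lem:split}
Let $G$ be regular, let $i,k$ be colours, and suppose that $G':=G+e_i-e_k=X'+Y'$. For each colour $j$ put $X=X'-e_i+e_j$ and $Y=G-X$. Then
\begin{equation}\label{eq:split}
\sum_jS(X,Y)\,K_{\alpha q^{\Sigma Y}}(X)_{ij}\,K_\alpha(Y)_{jk}=\kappa\,\frac{q^{\pair{X'}{Y'}}}{X'!\,Y'!},
\end{equation}
where $\kappa$ is finite and depends only on $\alpha,G,i,k$. If $G'$ is regular, the right side equals $K_\alpha(G)_{ik}\,S(X',Y')$.
\end{lemma}
\begin{proof}
Let $K^\vee$ be the matrix~\eqref{eq:K} for the reversed order of the colours:
\[
K^\vee_\alpha(A)_{ji}=q^{A_{>i}}\,\frac{\alpha^{[i\le j]}q^{A_i}-\alpha^{[i<j]}}{\alpha q^{\Sigma A}-1}.
\]
It also satisfies Lemma~\ref{lem:merge}. Whenever $A+e_i=A'+e_j$, we have
\begin{equation}\label{eq:transpose}
\frac{K_\alpha(A)_{ij}}{A!}=q^{\pair A{e_j}-\pair{e_i}{A'}}\,\frac{K^\vee_\alpha(A')_{ji}}{A'!}.
\end{equation}
This is clear for $i=j$. For $i\ne j$ it follows from $(1-q^{A_j})/A!=1/(A-e_j)!=(1-q^{A'_i})/A'!$.

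Apply~\eqref{eq:transpose} to both matrices on the left of~\eqref{eq:split}. Since $Y+e_j=Y'+e_k$ and $X-e_j=X'-e_i$, the total exponent of $q$ is
\[
\pair X{Y+e_j}-\pair{e_i}{X'}+\pair Y{e_k}-\pair{e_j}{Y'}
=\pair{X'}{Y'}+\pair G{e_k}-\pair{e_i}{G'},
\]
which does not depend on $j$. The remaining sum is $\sum_jK^\vee_\alpha(Y')_{kj}K^\vee_{\alpha q^{\Sigma Y'}}(X')_{ji}=K^\vee_\alpha(G')_{ki}$. This proves~\eqref{eq:split} with $\kappa=G!\,q^{\pair G{e_k}-\pair{e_i}{G'}}K^\vee_\alpha(G')_{ki}$. If $G'$ is regular, then $\kappa=K_\alpha(G)_{ik}\,G'!$ by~\eqref{eq:transpose}.
\end{proof}

\begin{remark}\label{rem:white}
If $X_0\in\ZZ$ and $Y_0\notin\ZZ$, the white factor of $(X+Y)!/(X!\,Y!)$ is $(q^{Y_0+1})_{X_0}/(q)_{X_0}$ for $X_0\ge0$, and $0$ for $X_0<0$. This is a polynomial in $q^{Y_0}$, and we use it to define $S$ for $Y_0\in\ZZ$ as well. By continuity in $Y'_0$, when $X'_0\in\ZZ$ the left side of~\eqref{eq:split} equals $K_\alpha(G)_{ik}S(X',Y')$ with no condition on the white entries of $G$ and $G'$.
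\end{remark}

\subsection{The tile as four trivalent vertices}
For $p,u\in\ZZ^2$ with $p+u=c$, label the edges of a square as follows:
\[
\begin{tikzpicture}[scale=0.95,baseline=(current bounding box.center),>=stealth,shorten >=2pt]
\draw[->] (-2,0) node[left]{$B$}--(-1,0);
\draw[->] (0,-1.8) node[below]{$A$}--(0,-1);
\draw[->] (0,1)--(0,1.8) node[above]{$C$};
\draw[->] (1,0)--(2,0) node[right]{$D$};
\draw[->] (-1,0)--node[above left]{$V$}(0,1);
\draw[->] (-1,0)--node[below left]{$E$}(0,-1);
\draw[->] (0,-1)--node[below right]{$J$}(1,0);
\draw[->] (1,0)--node[above right]{$U$}(0,1);
\fill (-1,0) circle (2pt); \fill (1,0) circle (2pt);
\fill (0,1) circle (2pt); \fill (0,-1) circle (2pt);
\end{tikzpicture}
\qquad\qquad
\begin{aligned}
V&=(L+1-\bar p,\ p_1,\ p_2),\\
U&=C-V=(-1-\bar u,\ u_1,\ u_2),\\
E&=B-V,\\
J&=A+E=D+U.
\end{aligned}
\]
Note that $\Sigma V=L+1$ and $\Sigma U=-1$. We set $S(D,U)=0$ unless $u\in\NN^2$; this agrees with the formula for $S$ whenever $J_1\ge0$. With the non-zero constant $\theta=1/((q)_{L+1}(q)_{-L-1})$, define
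\begin{equation}\label{eq:web}
\sW(A,B,C,D)=\theta^{-1}\sum_pS(E,V)\,S(D,U).
\end{equation}
The sum is finite, because $1/V!=0$ unless $p\in\NN^2$.

\begin{lemma}\label{lem:gauge}
For $p,u\in\NN^2$,
\begin{equation}\label{eq:factors}
\frac{q^{\pair EV}}{E!\,V!}=\frac{\theta\,t^{-p_2}q^{-\binom{b_0}2}}{(q)_{b_1}(q)_{L-b_2}}\,\phi_b(p),\qquad
S(D,U)=(-1)^{d_0}t^{-u_2}g(d_0)\,\psi_d(u).
\end{equation}
The first formula also holds when $b_0=-1$ and $b_1\ge0$. Consequently
\begin{equation}\label{eq:gauge}
\sW(A,B,C,D)=(-1)^{d_0}\,t^{-c_2}\,\frac{g(d_0)}{g(b_0)}\,W(a,b,c,d).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:reverse}, the white, red and blue factors of $(q)_{b_1}(q)_{L-b_2}/(E!\,V!)$ are
\[
\theta\,(-t)^{-\bar p}q^{\bar p-\binom{\bar p}2}\frac{(t/q)_{\bar p}}{(t)_{b_0+\bar p}},\qquad
\binom{b_1}{p_1}_q,\qquad
(-t)^{-p_2}q^{-b_2p_2-\binom{p_2}2}\frac{(tq^{b_2})_{p_2}}{(q)_{p_2}},
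\]
and $q^{\pair EV}=t^{\bar p}q^{(b_0+\bar p-1)\bar p+(b_1-p_1)p_2}$. The exponents of $q$ add up to $\bar p+\binom{b_0+p_1}2-\binom{b_0}2$, which gives the first formula. The three factors of $J!/(D!\,U!)$ are
\[
\frac{(q^{-\bar u})_{d_0}}{(q)_{d_0}}=(-1)^{d_0}q^{-d_0\bar u}g(d_0)\frac{(q)_{\bar u}}{(q)_{\bar u-d_0}},\qquad
\binom{u_1+d_1}{u_1}_q,\qquad
\frac{\prod_{i=1}^{u_2}(tq^{d_2}-q^i)}{(tq^{d_2})^{u_2}\,(q)_{u_2}},
\]
and $\pair DU=d_0\bar u+d_1u_2$. This gives the second. Multiplying the two formulas by each other and by $B!/\theta$, and summing over $p$, gives~\eqref{eq:gauge}.
\end{proof}

\subsection{Vanishing weights}
The first case of the next lemma is needed for (W2). The second will show that the line cannot remove a white particle from a row that has none.

\begin{lemma}\label{lem:vanish}
Let $a,c,d\in\NN^2$ with $d_0\ge0$, and assume~\eqref{eq:cons}. The sum in~\eqref{eq:W} is zero in each of the following cases:
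\begin{itemize}
\item[(i)] $b=(0,0)$ and $a_2>0$;
\item[(ii)] $b=(r,r-1)$ for some $r\in\NN$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $r=0$ in case (i). In both cases~\eqref{eq:cons} gives $c_1\ge r-d_1$ and $c_2>d_2-r$. Up to the constant factor $q-t$ in case (ii), we have
\[
\phi_b(p)=(-1)^{p_1}q^{\binom{p_1}2}\binom r{p_1}_q\,q^{p_2}\frac{(tq^{r-1})_{p_2}}{(q)_{p_2}},
\qquad
\sum_p\phi_b(p)\,y^{p_1}z^{p_2}=(y)_r\,\frac{(tq^rz)_\infty}{(qz)_\infty},
\]
by the $q$-binomial theorem. The last factor of $\psi_d(u)$ is a polynomial of degree $d_0$ in $q^{\bar u}$. Expanding it and using the same theorem, we see that $\sum_u\psi_d(u)y^{u_1}z^{u_2}$ is a linear combination of the series
\[
\frac1{(q^hy)_{d_1+1}}\,\frac{(q^{1+h-d_0}z)_\infty}{(tq^{d_1+h}z)_\infty},\qquad0\le h\le d_0 .
\]
So it suffices to show that $y^{c_1}z^{c_2}$ does not occur in
\[
\frac{(y)_r}{(q^hy)_{d_1+1}}\ \cdot\ \frac{(q^{1+h-d_0}z)_{d_0-h}\,(tq^rz)_\infty}{(tq^{d_1+h}z)_\infty}.
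\]
If $d_1+h<r$, the first fraction is a polynomial in $y$ of degree $r-d_1-1<c_1$. Otherwise the second is a polynomial in $z$ of degree $d_2-r<c_2$.
\end{proof}

\subsection{Passing the line through a tile}

\begin{lemma}\label{lem:exchange}
The weight~\eqref{eq:web} satisfies \textup{(W1)} and \textup{(W2)}.
\end{lemma}
\begin{proof}
The first half of (W2) is Lemma~\ref{lem:vanish}(i). In the second half $b_1=c_2=0$, so only $p=(0,0)$ contributes to~\eqref{eq:W}, and it contributes $1$.

For (W1), put $\beta=sx$ and $\alpha=q\beta$. We compare the entries in row $(A,B,i)$ and column $(C,D,k)$, where $A+B+e_i=C+D+e_k$. Let $V$ run over the triples $(L+1-\bar p,p_1,p_2)$ with $p\in\ZZ^2$, and put
\[
E=B-V,\qquad J=A+E,\qquad D^j=D-e_i+e_j,\qquad U^j=J-D^j,\qquad V'=V+e_h-e_k .
\]
Terms with $S(E,V)=0$ are omitted. In the others $J_1\ge0$ and $J_2\notin\ZZ$. We start from the entry of $\theta\,\sW\,\Kr\,\Kc$, and move the line past the top, right and bottom vertices of the square:
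\begin{align*}
&\sum_{V,j}S(E,V)\,S(D^j,U^j)\,K_\beta(D^j)_{ij}\,K_\alpha(U^j+V)_{jk}\\
&\quad=\sum_{V,h,j}S(E,V)\,S(D^j,U^j)\,K_\beta(D^j)_{ij}\,K_\alpha(U^j)_{jh}\,K_\beta(V)_{hk}
&&\text{(Lemma~\ref{lem:merge})}\\
&\quad=\sum_{V,h}S(E,V)\,K_\alpha(J)_{ih}\,K_\beta(V)_{hk}\,S(D,C-V')
&&\text{(Lemma~\ref{lem:split})}\\
&\quad=\sum_{V,h,j}K_\alpha(A)_{ij}\,S(E,V)\,K_{\beta q^{L+1}}(E)_{jh}\,K_\beta(V)_{hk}\,S(D,C-V')
&&\text{(Lemma~\ref{lem:merge})}.
\end{align*}
In the first line, the terms in which $D^j$ or $U^j+V$ is not a label vanish automatically. The second equality uses Remark~\ref{rem:white}, and it needs the red entry of $J+e_i-e_h$ to be non-negative. If that entry is $-1$, then $J_1=0$ and $h=1\ne i$. In that case both sides vanish, since the line cannot turn red by crossing labels that contain no red.

It remains to pass the left vertex. Fix $j$, and put $A'=A+e_i-e_j$ and $B'=B+e_j-e_k$. We may assume that $A'$ is a label, as otherwise $K_\alpha(A)_{ij}=0$. Sum over $h$ with $V'$ fixed, using Lemma~\ref{lem:split} with $G=B$. The terms with this $j$ add up to
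\begin{equation}\label{eq:last}
K_\alpha(A)_{ij}\;\kappa\sum_{V'}\frac{q^{\pair{B'-V'}{V'}}}{(B'-V')!\;V'!}\;S(D,C-V').
\end{equation}
There are three cases.
\begin{itemize}
\item If $B'$ is a label, then it is regular, and~\eqref{eq:last} equals $\theta\,K_\alpha(A)_{ij}K_\beta(B)_{jk}\,\sW(A',B',C,D)$.
\item If $B'_1=-1$, then $V'$ or $B'-V'$ has a negative red entry, so every term is zero.
\item If $B'_0=-1$, then~\eqref{eq:last} is zero by~\eqref{eq:factors} and Lemma~\ref{lem:vanish}(ii).
\end{itemize}
Summing over $j$ gives the entry of $\theta\,\Kc\,\Kr\,\sW$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hs}}
By Lemma~\ref{lem:exchange}, Proposition~\ref{prop:main} applies to $\sW$. Multiply~\eqref{eq:gauge} over the tiles of a puzzle. The ratios $g(d_0)/g(b_0)$ telescope along row $i$ to $g(k_i)$, so~\eqref{eq:counts} gives
\[
\cz^{\bk,\bw}_{\bll,\bm}=(-1)^{|\bll|-|\bw|}\,s^{2|\bm|-2|\bk|}\,g(\bk)\,Z^{\bk,\bw}_{\bll,\bm}.
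\]
Substituting this into~\eqref{eq:general} yields the theorem.\qed

\end{document}
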